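# Lie's third theorem for symmetric spaces and Lie groups over topological fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite-dimensional *Lie triple systems* and *Lie algebras* come from smooth symmetric spaces and Lie groups over a countable valued field of characteristic zero. Over a number field, with any of its absolute values, exactly the *algebraic* ones do. Thus Lie's third theorem fails over $\mathbb Q$, already in dimension three. It holds without restriction if the absolute value is trivial on $\mathbb Q$. We also show that a system defined over a countable field integrates over *all* topological extension fields, as those of Jordan origin are known to do, if and only if it has a *rational* multiplication law. For a Lie algebra this means that it belongs to an algebraic group whose variety is rational.

**Contents.**

1. Calculus over valued fields
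2. The adjoint representation
3. Manifold structures on countable dense sets
4. Integration over countable valued fields
5. Number fields
6. Integration over all topological fields
7. Prospects

**MSC 2020:** Prim.: 22E60, 53C35, 17A40. Sec.: 11J86, 14E08, 17C36, 26E30

**Key words:** symmetric space, Lie triple system, Lie's third theorem, topological field, rational variety, linear forms in logarithms

## Introduction

Over the real numbers, every finite-dimensional Lie algebra belongs to a Lie group, and every finite-dimensional Lie triple system belongs to a symmetric space. The calculus of Bertram, Glöckner and Neeb [BGN04] makes sense of Lie groups and symmetric spaces over any non-discrete topological field $K$, and the Lie functor is available in this generality ([BN05], [Be08]). The way back is much less clear. There is no inverse function theorem and no existence theorem for differential equations, and the exponential series leaves the field. Accordingly, the introduction of [BGN04] poses the *integration problem*: which Lie algebras over $K$ come from Lie groups?

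Apart from explicit constructions such as unit groups of algebras, the existence theorems known to us are of two kinds. Over a complete valued field of characteristic zero one has the Campbell–Hausdorff series [Se92]. Over general fields one has the theorem of Bertram and Neeb [BN05, Th. 6.3]. It implies that the Lie triple system $T(x,y,z)-T(y,x,z)$ of a finite-dimensional *Jordan* triple system $T$ is integrable over every topological field of characteristic different from $2$. It is also asked in [BGN04] how large this Jordan family is within Lie theory.

We work in finite dimension and characteristic zero. Call a Lie algebra $\mathfrak g$ *algebraic* if $\operatorname{ad}\mathfrak g$ is the Lie algebra of an algebraic subgroup of $\mathrm{GL}(\mathfrak g)$. Call a Lie triple system algebraic if its standard imbedding is. Our main results hold for Lie algebras and Lie triple systems alike.

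- *Over a number field with a non-trivial absolute value, the integrable objects are exactly the algebraic ones* (Theorem 5.2).
- *Over a countable valued field, everything is integrable if the absolute value is trivial on $\mathbb Q$. Otherwise integrability is equivalent to a density condition on exponentials of inner derivations* (Theorem 4.4).
- *An object defined over a countable field $k$ is integrable over every topological field containing $k$ if and only if it has a rational multiplication law over $k$* (Theorem 6.3).

The last statement is a converse to the construction of [BN05], whose charts are rational in finite dimension: a system that integrates over all topological fields always admits such charts. This class is strictly smaller than the class of algebraic objects (Example 6.4).

The chapters are arranged as follows. Chapter 1 compares the calculus over a valued field with the calculus over its completion. In Chapter 2 we construct a finite-dimensional adjoint representation of a symmetric space, which need not be homogeneous, and derive the density condition. Chapter 3 turns countable dense subsets of manifolds over the completion into manifolds over $K$. It adapts the back-and-forth interpolation of Franklin [Fr25] so as to control all derivatives. Chapter 4 gives the existence theorems. In residue characteristic zero we use smooth additive maps with zero derivative, which Glöckner [Gl05] used in positive characteristic to obtain non-analytic Lie groups. In Chapter 5 Baker's theorem turns the density condition into algebraicity, in the spirit of the analytic subgroup theorem. In Chapter 6 we construct a field over which every smooth map is locally rational, and we globalize rational laws following Weil [We55].

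**Notation.** All fields have characteristic zero, and topological fields are Hausdorff and non-discrete. Manifolds over $K$ are modeled on $K^n$ with the product topology. A *valued field* is a field with a non-trivial absolute value. In Chapters 1–5, $K$ is a valued field and $L$ is its completion. We use maximum norms, and a subscript denotes scalar extension.

The letter $\mathfrak p$ denotes a finite-dimensional object of one of two kinds.

- **(G)** $\mathfrak p=\mathfrak g$ is a Lie algebra.
- **(S)** $\mathfrak p$ is a Lie triple system. Then $\mathfrak g=\mathfrak h\oplus\mathfrak p$ is its standard imbedding, where $\mathfrak h\subset\operatorname{End}(\mathfrak p)$ is spanned by the operators $[u,v,\cdot]$. We write $\theta$ for the involution equal to $1$ on $\mathfrak h$ and $-1$ on $\mathfrak p$.

We call $\mathfrak p$ *integrable over $K$* if it is isomorphic to the Lie algebra of a Lie group over $K$, resp. to the Lie triple system of a symmetric space with base point over $K$.

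## 1. Calculus over valued fields

**1.1. Smooth maps.** A continuous map $f$, defined on an open subset of a topological $K$-vector space, is $C^1$ if there is a continuous map $f^{[1]}$ with
$$f(x+tv)-f(x)=t\,f^{[1]}(x,v,t).$$
It is *smooth* if $f^{[1]}$ is again $C^1$, and so on. The iterates are denoted by $f^{[j]}$ (see [BGN04]). We allow values in the topological $K$-vector space $L^r$. Analytic maps over $L$ are smooth over $L$ ([BGN04, Section 7]), and smooth maps over $L$ restrict to smooth maps over $K$.

**Lemma 1.2.** *Let $f:K^n\supset U\to L^r$ be smooth over $K$, and let $a\in U$.*

*(i) Near $a$, the map $f$ extends continuously to a map $\bar f$ on a ball in $L^n$. On small balls, $\bar f-df(a)_L$ has arbitrarily small Lipschitz constant. Hence $\bar f$ is open at $a$ if $df(a)_L$ is surjective, and it is a local homeomorphism if $df(a)_L$ is bijective.*

*(ii) $\bar f(x)=f(a)+df(a)_L(x-a)+O(|x-a|^2)$.*

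*(iii) If $L=\mathbb C$, then $\bar f$ is holomorphic near $a$.*

**Proof.** Put $h_i(x,t)=f^{[1]}(x,e_i,t)$. For $x,y$ near $a$,
$$f(y)-f(x)=\sum_i(y_i-x_i)\,h_i(z_i,y_i-x_i),\qquad z_i=(y_1,\dots,y_{i-1},x_i,\dots,x_n).$$
Continuity of $h_i$ at $(a,0)$ gives the Lipschitz estimate and hence the extension. The rest of (i) follows from the contraction principle.

Applied to $h_i$, part (i) shows that $h_i$ has a Lipschitz extension near $(a,0)$. This gives (ii). By continuity, $\bar f(x+te_i)-\bar f(x)=t\,\bar h_i(x,t)$, which gives (iii). ∎

**Lemma 1.3.** *Let $f:K^n\supset U\to L^r$ be smooth over $K$. If $f$ and all its iterated partial derivatives take values in $K^r$, then $f$ is smooth as a map into $K^r$.*

**Proof.** By induction it suffices to show that $h=f^{[1]}$ has the same property. The map $u=f(x+tv)-f(x)=th$ has it. For $t\ne0$ we apply the quotient rule. For $t=0$ we use $\partial^\alpha\partial_t^{j+1}u=(j+1)\,\partial^\alpha\partial_t^jh$, where $\partial^\alpha$ acts on $(x,v)$. ∎

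The next lemma replaces the uniqueness theorem for differential equations. It is the classical argument for Schröder's equation; compare the use of power maps in [Gl06].

**Lemma 1.4.** *Let $q\geq2$ be an integer with $|q|\ne1$. Let $s:U\to K^n$ and $A:U\to\operatorname{End}(L^r)$ be smooth on an open neighborhood $U$ of $0$ in $K^n$, with $s(0)=0$, $ds(0)=q\cdot\mathrm{id}$ and $A(0)=q\cdot\mathrm{id}$. Then there is an open neighborhood $B\subset U\cap s^{-1}(U)$ of $0$ on which every smooth $F:U\to L^r$ satisfying*
$$F(0)=0,\qquad dF(0)=0,\qquad F(s(x))=A(x)F(x)\quad(x\in B)$$
*vanishes.*

**Proof.** If $|q|<1$, put $c=|q|$ and $u=\bar s$. If $|q|>1$, put $c=|q|^{-1}$ and let $u$ be the local inverse of $\bar s$. Choose $\beta>c^{-1}$ and $c<\gamma<1$ with $\beta\gamma^2<1$. Choose a small open ball $\widehat B\subset L^n$ around $0$ on which $\bar s$, $u$ and $\bar A$ are defined, $\bar A$ is invertible, and $|u(x)|\le\gamma|x|$. Put $B=\widehat B\cap K^n$.

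Given $F$, the functional equation extends to $\bar F$ on a smaller ball, which may depend on $F$. Shrinking this ball, we get $|\bar F(x)|\le\beta|\bar F(u(x))|$. By Lemma 1.2(ii), $|\bar F(x)|\le C(\beta\gamma^2)^j|x|^2$ for all $j$. So $\bar F$ vanishes on an open ball $B'$ around $0$.

Now let $x\in B$, and choose $j$ with $u^j(x)\in B'$. If $|q|<1$, the functional equation gives $F(x)=0$ directly. If $|q|>1$, let $y\in K^n$ tend to $u^j(x)$. Eventually $y\in B'$ and $y,s(y),\dots,s^j(y)\in B$, whence $F(s^j(y))=0$. Since $s^j(y)\to x$, we get $F(x)=0$. ∎

## 2. The adjoint representation

**2.1. Symmetric spaces.** We recall what we need from [BN05, Ch. 2]. A symmetric space is a manifold $M$ with a smooth map $m(x,y)=\sigma_x(y)$ such that
$$\sigma_x(x)=x,\qquad\sigma_x^2=\mathrm{id},\qquad\sigma_x\in\operatorname{Aut}(M,m),\qquad T_x\sigma_x=-\mathrm{id}.\tag{2.1}$$
On each tangent space one has $Tm(v,w)=2v-w$. Fix a base point $o$ and put $Q(x)=\sigma_x\sigma_o$.

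A *derivation* is a vector field $Z$ with $Z(m(x,y))=Tm(Z(x),Z(y))$. The derivations form a Lie algebra $\mathfrak D$, on which $\sigma_o$ acts. The $+1$-eigenspace consists of the derivations vanishing at $o$. The $-1$-eigenspace consists of the fields
$$\tilde v(y)=\tfrac12\,\partial_v|_{x=o}\,Q(x)y,\qquad v\in T_oM,$$
and $\tilde v(o)=v$. The Lie triple bracket on $T_oM$ is $[[\tilde u,\tilde v],\tilde w](o)$.

Define powers by $x^0=o$, $x^1=x$ and $x^{j+2}=Q(x)x^j$. By induction, $Q(x^j)=Q(x)^j$, and $x\mapsto x^j$ has differential $j\cdot\mathrm{id}$ at $o$. In a Lie group we use ordinary powers and take $o=e$.

**Proposition 2.2.** *Assume that the absolute value is non-trivial on $\mathbb Q$, and let $M$ integrate $\mathfrak p$. Then there are a finite-dimensional Lie algebra $\mathfrak d\supset\mathfrak g$ over $K$ and a smooth map $\rho$ from a neighborhood of $o$ to $\mathrm{GL}(\mathfrak d)$ such that*
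$$\rho(o)=1,\qquad\rho(x^j)=\rho(x)^j\ \text{ near }o,\qquad d\rho(o)v=\kappa\operatorname{ad}v.$$
*Here $\kappa=1$ in case (G) and $\kappa=-2$ in case (S).*

**Proof.** Let $\phi_x$ be a smooth family of diffeomorphisms, with smoothly varying inverses and $\phi_o=\mathrm{id}$. Differentiation in a chart gives
$$\partial_v|_{x=o}\,(\phi_x)_*Z=-[\,\partial_v|_{x=o}\phi_x,\,Z\,].\tag{2.2}$$
In case (G), take $\mathfrak d=\mathfrak g$ and $\rho=\operatorname{Ad}$, and apply (2.2) to right translation by $x^{-1}$.

In case (S), let $\mathfrak N\subset\mathfrak D$ consist of the derivations whose $1$-jet at $o$ vanishes. Choose $q\geq2$ with $|q|\ne1$ and put $s(x)=x^q$. Since $s$ is built from $m$ and the constant $o$, every $Z\in\mathfrak N$ satisfies $Z(s(x))=ds(x)Z(x)$ in a chart. By Lemma 1.4, all elements of $\mathfrak N$ vanish on one fixed open neighborhood $B$ of $o$.

It follows that $\mathfrak N$ is an ideal. It is preserved by $Q(x)$ and its inverse as soon as $Q(x)^{\pm1}o\in B$. Let $\rho(x)$ be the map induced by $Q(x)$ on $\mathfrak d=\mathfrak D/\mathfrak N$.

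The $1$-jet at $o$ imbeds $\mathfrak d$ into a finite-dimensional space, and the $1$-jet of $Q(x)_*Z$ depends smoothly on $x$. Hence $\rho$ is smooth, and its differential is given by (2.2).

If $Z(o)=0$, then $[Z,\tilde v](o)=-dZ(o)v$. So the even part of $\mathfrak d$ acts faithfully on the odd part, which is $\mathfrak p$. The subalgebra generated by $\mathfrak p$ is therefore the standard imbedding $\mathfrak g$. ∎

**2.3. The density condition.** We regard $\mathrm{GL}(\mathfrak g)$ as the group of $K$-points of $\mathrm{GL}(\mathfrak g_L)$ and consider the following condition.

**(D)** *The set of all $Y\in\operatorname{ad}(\mathfrak p_L)\subset\operatorname{End}(\mathfrak g_L)$ such that $e^Y$ converges and lies in $\mathrm{GL}(\mathfrak g)$ is dense in a neighborhood of $0$ in $\operatorname{ad}(\mathfrak p_L)$.*

**Theorem 2.4.** *If the absolute value is non-trivial on $\mathbb Q$ and $\mathfrak p$ is integrable over $K$, then* (D) *holds.*

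**Proof.** Let $F(x)$ be the class of $\log\rho(x)\in\operatorname{End}(\mathfrak d_L)$ modulo $\operatorname{ad}(\mathfrak p_L)$. This map is smooth near $o$. It satisfies $F(o)=0$, $dF(o)=0$ and $F(x^q)=qF(x)$, so it vanishes near $o$ by Lemma 1.4.

Thus $\log\rho(x)$ preserves $\mathfrak g_L$, and its restriction $Y(x)$ lies in $\operatorname{ad}(\mathfrak p_L)$. The exponential $e^{Y(x)}$ is the restriction of $\rho(x)$, so it preserves $\mathfrak d\cap\mathfrak g_L=\mathfrak g$. The differential $\kappa\operatorname{ad}$ of $Y$ at $o$ is surjective over $L$. By Lemma 1.2(i), the values of $Y$ are dense in a neighborhood of $0$. ∎

## 3. Manifold structures on countable dense sets

**3.1. Admissible functions.** In this chapter $K$ is countable. Let $X$ be an $n$-dimensional smooth manifold over $L$, and let $N\subset X$ be a countable dense subset. Let $\mathfrak a$ be a finite-dimensional $K$-Lie algebra of vector fields on $X$ such that $\mathfrak a(x)$ is a $K$-form of $T_xX$ for every $x\in N$.

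A smooth function $f$ is *admissible to order $r$* at $x\in N$ if $(Df)(x)\in K$ for every product $D$ of at most $r$ elements of $\mathfrak a$, including the empty product. It is *admissible* at $x$ if this holds for all $r$. For maps into $L^n$ these terms refer to the components.

Choose $Z_1,\dots,Z_n\in\mathfrak a$ whose values form a basis of $\mathfrak a(x)$. By the Poincaré–Birkhoff–Witt theorem, each such $D$ is a $K$-linear combination of ordered monomials $Z^\alpha$ with $|\alpha|\le r$ and of products whose leftmost factor vanishes at $x$. The numbers $(Z^\alpha f)(x)$, $|\alpha|\le r$, are linear coordinates on the space of $r$-jets at $x$. Admissibility to order $r$ thus means that these coordinates lie in $K$. This has two consequences.

(1) The admissible $r$-jets are dense. They are also dense among the $r$-jets extending a given admissible jet of lower order.

(2) Let $\varphi$ be a chart that is admissible at $x$. Then $f$ is admissible at $x$ if and only if all Taylor coefficients of $f\circ\varphi^{-1}$ at $\varphi(x)$ lie in $K$.

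For (2), note that the monomials of degree at most $r$ in $\varphi-\varphi(x)$ are admissible by the product rule. They form an $L$-basis of the $r$-jets, and hence a $K$-basis of the admissible ones.

**Proposition 3.2.** *Every point of $X$ lies in a chart $\varphi:V\to L^n$ that is admissible at all points of $N\cap V$ and satisfies $\varphi(N\cap V)=\varphi(V)\cap K^n$. The restrictions of these charts make $N$ a smooth manifold over $K$, with $T_xN=\mathfrak a(x)$.*

**Proof.** Using any chart and a dilation, identify a neighborhood of the point with $B=\{|x|<1\}\subset L^n$, the point being $0$. For a power series $h=\sum a_\alpha x^\alpha$ put $\|h\|=\sum|a_\alpha|2^{|\alpha|}$. This norm bounds both the supremum and the Lipschitz constant of $h$ on $B$. If $\|h\|\le1/8$, then $\mathrm{id}+h$ is an analytic diffeomorphism of $B$ onto an open set containing $B'=\{|y|<1/2\}$.

Enumerate the following countably many requirements.

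- For $x\in N\cap B$ and $r\geq0$: the map is admissible to order $r$ at $x$.
- For $y\in B'\cap K^n$: the value $y$ is taken at a point of $N\cap B$.

We construct polynomial maps $\varphi_0=\mathrm{id}$ and $\varphi_j=\varphi_{j-1}+h_j$, with $\|h_j\|\le2^{-j-3}$, such that $\varphi_j$ meets the $j$-th requirement. At each stage we keep a finite set $S\subset N\cap B$ and, at each point of $S$, an admissible jet of finite order that later corrections will not change.

For a requirement of the first kind, use (1) and Hermite interpolation. The linear map from polynomials of sufficiently high, fixed degree to the relevant jets at $S\cup\{x\}$ is surjective. So an arbitrarily small correction suffices. Add $x$ to $S$ and fix its $r$-jet.

For a requirement of the second kind, put $z=\varphi_{j-1}^{-1}(y)\in B$. If $z\in S$, there is nothing to do. Otherwise choose a polynomial $P$ with $P(z)=1$ that vanishes to the necessary orders on $S$. For $x\in N$ close to $z$, the correction
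$$h_j=\frac{P}{P(x)}\,\bigl(y-\varphi_{j-1}(x)\bigr)$$
is small enough, and $\varphi_j(x)=y$. Add $x$ to $S$ and fix this value.

The limit $\varphi$, restricted to $V=\varphi^{-1}(B')$, is the desired chart. The transition maps are smooth over $K$ by (2) and Lemma 1.3. Admissibility to order $1$ gives $T_xN=\mathfrak a(x)$. ∎

## 4. Integration over countable valued fields

**4.1. Models.** By a *model* we mean a smooth Lie group $G$ over $L$, with Lie algebra $\mathfrak g_L$, of the following kind. If $L$ is archimedean, $G$ is connected and simply connected. If $L$ is ultrametric, the manifold $G$ is a ball around $0$ in $\mathfrak g_L$, inversion is $-\mathrm{id}$, and in case (S) the linear map $\theta$ is an automorphism of $G$. Analytic models exist by the classical third theorem, resp. by the Campbell–Hausdorff series [Se92].

In case (G) put $X_0=G$. In case (S) put
$$X_0=\{x\in G:\theta(x)=x^{-1}\},\qquad m(x,y)=xy^{-1}x,$$
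taking the component of $e$ if $L$ is archimedean. This is a symmetric space over $L$. Its Lie triple system is $\mathfrak p_L$ with the bracket $\frac14[[u,v],w]$ ([BN05, after Th. 2.10]). The map $v\mapsto v/2$ removes the factor $\frac14$.

**Proposition 4.2.** *Let $K$ be countable. Suppose that, for some model, the points $x\in X_0$ with $\operatorname{Ad}x\in\mathrm{GL}(\mathfrak g)$ are dense near $e$. Then $\mathfrak p$ is integrable over $K$.*

**Proof.** These points form a subgroup, resp. a subset closed under $m$. As $L$ is separable, we can choose a countable set of them that is dense near $e$, contains $e$, and is closed under the operations. Let $X$ be the interior of its closure, and let $N$ be the part of this set that lies in $X$. Then $N$ is still closed under the operations, since translations and symmetries are homeomorphisms.

*Case (G).* Let $\mathfrak a$ consist of the left invariant fields of elements of $\mathfrak g$. Write $m$ for the product and $i$ for inversion. For $Z\in\mathfrak g$,
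$$(0,Z)(f\circ m)=(Zf)\circ m,\qquad (Z,0)(f\circ m)(x,y)=\bigl((\operatorname{Ad}(y)^{-1}Z)f\bigr)(xy),$$
$$Z(f\circ i)(y)=-\bigl((\operatorname{Ad}(y)Z)f\bigr)(y^{-1}),\qquad (Z\operatorname{Ad})(y)=\operatorname{Ad}(y)\operatorname{ad}Z.$$

*Case (S).* The group $G$ acts on $(X_0,m)$ by the automorphisms $g.x=gx\theta(g)^{-1}$. Let $\mathfrak a$ consist of the corresponding fields $Z^\sharp$, $Z\in\mathfrak g$.

Put $\theta_x=\operatorname{Ad}(x)\theta$. This is an involution, and it is defined over $K$ if $x\in N$. Right translation identifies $T_xX$ with its $-1$-eigenspace and $Z^\sharp(x)$ with $Z-\theta_xZ$. Hence $\mathfrak a(x)$ is a $K$-form of $T_xX$ for $x\in N$.

We have $\sigma_x(g.y)=(x\theta(g)x^{-1}).\sigma_x(y)$ and $\theta_{g.x}=\operatorname{Ad}(g)\theta_x\operatorname{Ad}(g)^{-1}$. Differentiating these relations and the equivariance of $m$ gives
$$(0,Z^\sharp)(f\circ m)(x,y)=\bigl((\theta_xZ)^\sharp f\bigr)(m(x,y)),$$
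$$Z^\sharp\theta_x=[\operatorname{ad}Z,\theta_x],\qquad (Z^\sharp,Z^\sharp)(f\circ m)=(Z^\sharp f)\circ m.$$

In both cases Proposition 3.2 makes $N$ a manifold over $K$. Let $x,y\in N$, and let $f$ be admissible at $m(x,y)$. Consider the $K$-algebra of functions near $(x,y)$ generated by the $(Df)\circ m$, where $D$ runs through the products of elements of $\mathfrak a$, and by the matrix coefficients of $\operatorname{Ad}(y)^{\pm1}$, resp. $\theta_x$. By the formulas above it is stable under $\mathfrak a\times\mathfrak a$, and its elements take values in $K$ at $(x,y)$. So $f\circ m$ is admissible at $(x,y)$.

By 3.1(2) and Lemma 1.3, $m$ is smooth over $K$ on $N\times N$. The same argument applies to $i$. Finally, the bracket is computed from the Taylor series of $m$ at $(e,e)$. Hence the bracket of $N$ is the restriction of the bracket of $X$ to $T_eN=\mathfrak p$. ∎

If the absolute value is trivial on $\mathbb Q$, the next lemma lets us deform the model until it has enough such points.

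**Lemma 4.3.** *Let $K$ be countable, with absolute value trivial on $\mathbb Q$. Let $P\subset L^r$ and $R\subset L^s$ be balls around $0$, and let $\Delta\subset P\times R$ be a dense subgroup. Then there is an additive map $\psi:P\to R$, smooth over $L$ with $d\psi=0$, such that $\Delta\cap\operatorname{graph}\psi$ is dense in $\operatorname{graph}\psi$.*

**Proof.** We may assume $r>0$.

*Step 1. If a bounded function is constant on every ball of some fixed radius, then each of its iterated difference quotients is bounded on bounded sets.*

More generally, suppose that $f$ is given on every closed $\varepsilon$-ball by a power series of Gauss norm at most $C$, where $\varepsilon\le1$. Consider $f^{[1]}$ on the set $|x|,|v|,|t|\le\lambda$, where $\lambda\geq1$, and put $\varepsilon'=\varepsilon/\lambda$.

On a closed $\varepsilon'$-ball, each of $x$ and $x+tv$ stays in one $\varepsilon$-ball. If $|t|\le\varepsilon'$ on this ball, the two $\varepsilon$-balls coincide, and the power series $f(x+tv)-f(x)$ is divisible by $t$. Otherwise $|t|$ is constant, and $1/t$ is a power series of Gauss norm less than $1/\varepsilon'$. In both cases $f^{[1]}$ is a power series of Gauss norm at most $C/\varepsilon'$. Now iterate.

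*Step 2. Construction of $\psi$.*

Balls around $0$ are $\mathbb Q$-vector spaces. Non-zero vectors of distinct norms are linearly independent over $\mathbb Q$. Hence finite-dimensional $\mathbb Q$-subspaces of $P$ are discrete and closed.

Let $O_1,O_2,\dots$ be a base of non-empty open subsets of $P$. Starting from $\psi_0=0$, we construct $\mathbb Q$-linear maps $\psi_j:P\to R$ with open kernels, and points $b_j\in O_j$, such that
$$\psi_j(b_i)=\psi_i(b_i)\quad\text{and}\quad(b_i,\psi_i(b_i))\in\Delta\qquad\text{for }i\le j.$$

Let $E$ be the $\mathbb Q$-span of $b_1,\dots,b_{j-1}$, and choose $b\in O_j\setminus E$. Choose a ball $P_0\subset\ker\psi_{j-1}$ around $0$ with $b+P_0\subset O_j$ and $b\notin E+P_0$. Let $\ell:P\to\mathbb Q$ be a $\mathbb Q$-linear form with $\ell(E+P_0)=0$ and $\ell(b)=1$. By density there are points $(b_j,\psi_{j-1}(b)+c)\in\Delta$ with $b_j\in b+P_0$ and $c$ arbitrarily small. Put $\psi_j=\psi_{j-1}+\ell(\cdot)\,c$.

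Step 1 applies to $\ell$. So we can take $c$ so small that $\ell(\cdot)\,c$ and its first $j$ iterated difference quotients are bounded by $2^{-j}$ on arguments of norm at most $j$. Then the locally constant maps $\psi_j$ converge locally uniformly, together with all their difference quotients. The limit $\psi$ has the required properties. ∎

**Theorem 4.4.** *Let $K$ be a countable valued field.*

*(i) If the absolute value is non-trivial on $\mathbb Q$, then $\mathfrak p$ is integrable over $K$ if and only if* (D) *holds.*

*(ii) If the absolute value is trivial on $\mathbb Q$, then every $\mathfrak p$ is integrable over $K$.*

**Proof.** (i) Necessity is Theorem 2.4. For sufficiency take an analytic model. The points $\exp v$, with $v\in\mathfrak p_L$ small, form a neighborhood of $e$ in $X_0$, and $\operatorname{Ad}\exp v=e^{\operatorname{ad}v}$. Since $\operatorname{ad}:\mathfrak p_L\to\operatorname{ad}(\mathfrak p_L)$ is open, Proposition 4.2 applies.

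(ii) We use the following fact, valid over every valued field:
$$A(K)\text{ is dense near }1\text{ in }A(L)\text{ for every connected linear algebraic }K\text{-group }A.\tag{4.1}$$
Indeed, $A$ is unirational ([Bo91, 18.2]). A dominant rational map from affine space to $A$ is a submersion at some $K$-point. So the closure of $A(K)$ is a subgroup with an interior point.

By Ado's theorem we may assume $\mathfrak g\subset\mathfrak{gl}(W)$. In case (S), replace $W$ by $W\oplus W$, with $Z$ acting as $(Z,\theta Z)$. Then $\theta$ is induced by conjugation with the flip.

Let $H$ be the smallest algebraic subgroup of $\mathrm{GL}(W)$ whose Lie algebra $\hat{\mathfrak g}$ contains $\mathfrak g$. It is connected and defined over $K$. By [Bo91, 7.8, 7.9], its commutator group $H'$ has Lie algebra $\mathfrak g'=[\mathfrak g,\mathfrak g]=[\hat{\mathfrak g},\hat{\mathfrak g}]$. Write
$$\mathfrak g=\mathfrak g'\oplus\mathfrak b,\qquad\hat{\mathfrak g}=\mathfrak g'\oplus\mathfrak b\oplus\mathfrak c.$$
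In case (S) we can choose $\mathfrak b$ and $\mathfrak c$ in the $-1$-eigenspace of $\theta$. To see this, note that the Lie algebra of the subgroup $\{a\in H:a\theta(a)\in H'\}$ contains $\mathfrak g$, because $\mathfrak h\subset\mathfrak g'$. So this subgroup is $H$, and $\theta=-1$ on $\hat{\mathfrak g}/\mathfrak g'$.

Let $\Lambda=\Lambda'\times P\times R$ be a small ball in $\hat{\mathfrak g}_L$, for a maximum norm adapted to this decomposition and to $\theta$. It is a group under the Campbell–Hausdorff product. The projection $\pi:\Lambda\to P\times R$ is a homomorphism to the additive group, with kernel $\Lambda'$. By (4.1), the subgroup $\Gamma=\{Z\in\Lambda:e^Z\in H(K)\}$ is dense in $\Lambda$, and $\Gamma\cap\Lambda'$ is dense in $\Lambda'$.

Apply Lemma 4.3 to $\Delta=\pi(\Gamma)$ and put $G=\pi^{-1}(\operatorname{graph}\psi)$. This is a subgroup and a smooth submanifold of $\Lambda$, with global chart $\Lambda'\times P\subset\mathfrak g_L$. Its Lie algebra is $\mathfrak g_L$, because $d\psi=0$. In case (S) it is $\theta$-stable, because $\psi$ is odd. Thus $G$ is a model.

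The closure of $\Gamma\cap G$ contains the whole fibers of $\pi$ over a dense subset of the graph. Hence $\Gamma\cap G$ is dense in $G$. The adjoint action of its elements preserves $\hat{\mathfrak g}\cap\mathfrak g_L=\mathfrak g$. In case (S), the map $g\mapsto g\theta(g)^{-1}$ sends $G$ onto $X_0$, since it is multiplication by $2$ on $X_0$. It sends $\Gamma\cap G$ into $\Gamma$, so $\Gamma\cap X_0$ is dense in $X_0$. Proposition 4.2 completes the proof. ∎

## 5. Number fields

**5.1. Algebraic objects.** Recall that $\mathfrak p$ is *algebraic* if $\operatorname{ad}\mathfrak g$ is an algebraic Lie algebra. Equivalently, $\mathfrak g$ is the Lie algebra of a linear algebraic group, to which $\theta$ lifts in case (S). For Lie algebras this equivalence goes back to Goto and Chevalley.

Here is the argument for the non-obvious direction. Choose the representation in the proof of Theorem 4.4(ii) so that the center of $\mathfrak g$ acts nilpotently, as Ado's theorem allows. If $\operatorname{ad}\mathfrak g$ is algebraic, then $\hat{\mathfrak g}=\mathfrak g+\mathfrak z$, where $\mathfrak z$ is the center of $\hat{\mathfrak g}$. Add to the semisimple part of $\mathfrak z$ a ($\theta$-stable) complement of $\mathfrak z\cap\mathfrak g$ in its nilpotent part. The sum is an algebraic central ideal complementary to $\mathfrak g$, and we divide $H$ by the corresponding subgroup.

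We will use *Baker's theorem* in the following form. Let $\ell_1,\dots,\ell_r$ be logarithms of algebraic numbers close to $1$, in $\mathbb C$ or in $\mathbb C_p$. *If they are linearly independent over $\mathbb Q$, then $1,\ell_1,\dots,\ell_r$ are linearly independent over $\overline{\mathbb Q}$.* For $\mathbb C$ this is [Ba75, Th. 2.1]. For $\mathbb C_p$ it is the case $\mathbb G_a\times\mathbb G_m^r$ of [FP15, Th. 2.2].

**Theorem 5.2.** *Let $K$ be algebraic over $\mathbb Q$, with any non-trivial absolute value. A finite-dimensional Lie algebra or Lie triple system over $K$ is integrable over $K$ if and only if it is algebraic.*

**Proof.** The field is countable, and its absolute value is non-trivial on $\mathbb Q$. By Theorem 4.4 we have to show that (D) is equivalent to algebraicity.

Suppose that $\operatorname{ad}\mathfrak g$ is the Lie algebra of the connected algebraic group $A$. In case (G), condition (D) is (4.1). In case (S), the map $a\mapsto\log(a\theta a^{-1}\theta)$ is a submersion from a neighborhood of $1$ in $A(L)$ to $\operatorname{ad}(\mathfrak p_L)$, and (D) again follows from (4.1). This part of the argument works over every valued field.

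Conversely, assume (D), and imbed $L$ into $\mathbb C$ or $\mathbb C_p$. Let $Y\in\operatorname{ad}(\mathfrak p_L)$ be small, with $a=e^Y\in\mathrm{GL}(\mathfrak g)$. The Jordan decomposition of $a$ gives
$$Y=Y_0+\sum_i(\log\alpha_i)E_i.$$
Here the $\alpha_i$ are the eigenvalues of $a$, the $E_i$ are its spectral projections, and $Y_0$ is the logarithm of its unipotent part. All of these are defined over $\overline{\mathbb Q}$.

Among the $\log\alpha_i$ choose a basis $\ell_1,\dots,\ell_r$ of their $\mathbb Q$-span. Then
$$Y=Y_0+\ell_1Y_1+\dots+\ell_rY_r,$$
where $Y_1,\dots,Y_r$ are rational linear combinations of the $E_i$. Apply to this equation any $K$-linear form vanishing on $\operatorname{ad}\mathfrak p$. By Baker's theorem, the form vanishes on each of $Y_0,\dots,Y_r$. So all $Y_j$ lie in $(\operatorname{ad}\mathfrak p)_{\overline{\mathbb Q}}$.

By (D), such elements $Y$ span $\operatorname{ad}(\mathfrak p_L)$. Hence $(\operatorname{ad}\mathfrak p)_{\overline{\mathbb Q}}$ is spanned by nilpotent elements and by semisimple elements with rational eigenvalues. Each of these spans an algebraic Lie algebra. A Lie algebra generated by algebraic subalgebras is algebraic ([Bo91, 7.7]). Since $\mathfrak p$ generates $\mathfrak g$, it follows that $\operatorname{ad}\mathfrak g$ is algebraic. ∎

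**5.3. Examples in dimension three.** (1) Let $\mathfrak g=\mathbb Qx\ltimes\mathbb Q^2$, where $x$ acts by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The semisimple part of $\operatorname{ad}x$ is not in $\operatorname{ad}\mathfrak g$. So $\mathfrak g$ is not algebraic.

(2) Let $\mathfrak g=\mathbb Qx\ltimes(\mathbb Q^2\oplus\mathbb Q^2)$, where $[x,(a,b)]=(Bb,a)$ and $B=\operatorname{diag}(1,2)$. This is the standard imbedding of the Lie triple system $\mathfrak p=\mathbb Qx\oplus(0\oplus\mathbb Q^2)$. The restriction of $\operatorname{ad}\mathfrak g$ to the abelian ideal is the line spanned by an operator with eigenvalues $\pm1,\pm\sqrt2$. This line is not algebraic, so $\mathfrak p$ is not algebraic.

Neither example is integrable over $\mathbb Q$, with the real or any $p$-adic topology. By Theorem 4.4(ii), both become integrable over $\mathbb Q(t)$ with the $t$-adic topology.

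## 6. Integration over all topological fields

**6.1. Rational laws.** A *rational law* over a field $k$ is a rational map $m:\mathbb A^n\times\mathbb A^n\dashrightarrow\mathbb A^n$ that is regular at the origin, vanishes there, and has the following property.

- In case (S), its Taylor series satisfies (2.1).
- In case (G), its Taylor series is a formal group law whose inverse is also rational.

A rational law defines a bracket on $k^n$ by the same formulas as a smooth one. The structure constants are universal polynomials in finitely many Taylor coefficients of $m$.

**Proposition 6.2.** *Every countable field $k$ has a purely transcendental extension $K$, imbedded as a dense subfield of $\mathbb C$, with the following property. Every smooth map $K^n\supset U\to K$ agrees near each point with a rational function over $K$ that is regular at this point.*

**Proof.** First, fewer than $2^{\aleph_0}$ non-zero holomorphic functions on a polydisc have a common non-zero. This follows by induction on the dimension, since each function vanishes identically on at most countably many slices $\{z_1=\text{const}\}$.

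Imbed $k$ into $\mathbb C$. Let $T_0$ consist of one non-real number that is transcendental over $k$. Enumerate all non-rational holomorphic functions on polydiscs, in any number of variables, as $(f_\alpha)_{\alpha<2^{\aleph_0}}$. We construct an increasing chain of sets $T_\alpha$, algebraically independent over $k$, with $|T_\alpha|\le|\alpha|+\aleph_0$. At limit ordinals we take unions.

Put $k_\alpha=k(T_\alpha)$. Consider the functions $a+bf_\alpha$, where $a$ and $b$ are polynomials over $k_\alpha$, not both zero. These functions are non-zero, so there is a point $x$ at which none of them vanishes. The coordinates of $x$ are then algebraically independent over $k_\alpha$, and $f_\alpha(x)\notin k_\alpha(x)$.

To form $T_{\alpha+1}$, adjoin these coordinates. If $f_\alpha(x)$ is transcendental over $k_\alpha(x)$, adjoin $f_\alpha(x)^2$ as well. In either case $f_\alpha(x)$ is algebraic over $k_{\alpha+1}$ and does not belong to it.

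The union $K$ of the $k_\alpha$ is dense in $\mathbb C$ and purely transcendental over each $k_\alpha$. Hence $f_\alpha(x)\notin K$, although $x\in K^n$. So a holomorphic function on a polydisc that maps $K$-points into $K$ is rational. By Lemma 1.2(iii), this applies near each point to every smooth function $f$ over $K$.

The relation $a+bf=0$ on $K$-points is a linear system over $K$ for the coefficients of $a$ and $b$. So $f$ is rational over $K$. It is regular at the given point because it is holomorphic there. ∎

**Theorem 6.3.** *Let $\mathfrak p$ be a finite-dimensional Lie algebra or Lie triple system over a countable field $k$. The following are equivalent.*

*(i) $\mathfrak p_K$ is integrable over every topological field $K\supset k$.*

*(ii) $\mathfrak p$ is the Lie algebra, resp. Lie triple system, of a rational law over $k$.*

*For Lie algebras these conditions are also equivalent to:*

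*(iii) $\mathfrak p$ is the Lie algebra of a connected algebraic $k$-group whose variety is $k$-rational.*

**Proof.** (i) ⇒ (ii). Integrate $\mathfrak p_K$ over the field $K$ of Proposition 6.2. In a chart centered at the base point we obtain a rational law over $K$. After a linear change of coordinates, its structure constants are those of $\mathfrak p$.

Normalize all denominators to have constant term $1$. The coefficients of the law then lie in a ring $k[t_1,\dots,t_r,1/d]$, where the $t_i$ are algebraically independent and $d$ is a non-zero polynomial. Specialize at a point of $k^r$ where $d\neq0$. This preserves the power series identities and the structure constants.

(ii) ⇒ (iii) in case (G). The law is associative, and the maps $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ are birational. By Weil's theorem [We55], such a law is birationally equivalent over $k$ to the law of a connected algebraic group.

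Consider the rational vector fields with $Z(m(x,y))=d_2m(x,y)Z(y)$. Such a field is determined by its value at a general point, so these fields form a space of dimension at most $n$. The Lie algebra of the law and the Lie algebra of the group therefore both equal this space.

(iii) ⇒ (i). Let $U$ be a non-empty open subvariety of the group $G$ that is isomorphic to an open subset of $\mathbb A^n$. The translates of $U(K)$ form an atlas of $G(K)$. In this atlas the transition maps and the group operations are rational, and hence smooth.

(ii) ⇒ (i) in case (S). We work over $K$. We use the standard fact that a rational function having a formal power series expansion at a point is regular there. In particular, a birational map that is regular with invertible differential at a point is a local isomorphism there.

*Step 1. The space.* Let $U=\{x\in K^n:m\text{ is regular at }(x,x)\}$. This set is Zariski open and contains $0$. The identities (2.1) hold in the local rings at the diagonal points over $U$.

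Let $\Gamma$ be the group of birational self-maps $\gamma$ of $\mathbb A^n$ with $\gamma\circ m=m\circ(\gamma\times\gamma)$. It contains $\sigma_x=m(x,\cdot)$ for every $x\in U$. Put
$$M=(\Gamma\times U)/\!\sim,$$
where $(\gamma,x)\sim(\gamma',x')$ if $\gamma'^{-1}\gamma$ is a local isomorphism at $x$ with value $x'$. The maps $x\mapsto[\gamma,x]$ form an atlas with rational transition maps, and $\Gamma$ acts on $M$ by diffeomorphisms.

The element $\sigma_{[\gamma,x]}=\gamma\sigma_x\gamma^{-1}$ of $\Gamma$ does not depend on the representative. The product $(a,b)\mapsto\sigma_a.b$ satisfies (2.1), and it agrees with $m$ near $[1,0]$. It remains to prove that it is smooth everywhere and that $M$ is Hausdorff.

*Step 2. Rational derivations are regular on $U$.* Let $\mathfrak D$ be the space of rational vector fields with
$$Z(m(x,y))=d_1m(x,y)Z(x)+d_2m(x,y)Z(y).\tag{6.1}$$
It is invariant under $\Gamma$. Let $Z\in\mathfrak D$ and $y_0\in U$. The map $m(\cdot,y_0)$ is dominant, since its differential at $y_0$ is $2\cdot\mathrm{id}$.

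Hence, for general $x\in K^n$, the map $m$ is regular at $(x,y_0)$, the operator $d_2m(x,y_0)$ is invertible, and $Z$ is regular at $x$ and at $m(x,y_0)$. Solving (6.1) for $Z(y)$ shows that $Z$ is regular at $y_0$.

*Step 3. The product is smooth.* By equivariance it suffices to consider a pair $([1,x_0],[\gamma,y_0])$. Put
$$W_i(x,z)=\frac{\partial m}{\partial x_i}(x,m(x,z)).$$
Differentiating the identity $\sigma_xm(y,z)=m(\sigma_xy,\sigma_xz)$ with respect to $x_i$ shows that $W_i(x,\cdot)$ satisfies (6.1). Hence the coefficients of its expansion in powers of $x-x_0$ belong to $\mathfrak D$. Since $W_i(x_0,x_0)=2e_i$, we also see that $\mathfrak D$ spans the tangent space at each point of $U$.

Put $\delta=\sigma_{x_0}\gamma$ and $h(x,y)=\delta^{-1}(m(x,\gamma y))$. Then
$$h(x_0,y)=y,\qquad\frac{\partial h}{\partial x_i}=V_i(x,h),\qquad\text{where }V_i(x,\cdot)=\delta^*W_i(x,\cdot).$$
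Expand $h=\sum_\alpha(x-x_0)^\alpha h_\alpha(y)$. By repeated differentiation, each $h_\alpha$ is a linear combination of products of elements of $\mathfrak D$ applied to the coordinate functions. By Step 2, all $h_\alpha$ are regular at $y_0$. So the rational map $h$ has a power series expansion at $(x_0,y_0)$ and is regular there.

For $(x,y)$ near $(x_0,y_0)$, the birational map $h(x,\cdot)=\delta^{-1}\sigma_x\gamma$ is thus a local isomorphism at $y$, with value in $U$. Therefore $\sigma_x.[\gamma,y]=[\delta,h(x,y)]$, and the product is smooth.

*Step 4. $M$ is Hausdorff.* Suppose that $[1,x]$ and $[\gamma,y]$ have no disjoint neighborhoods. Then $(y,x)$ lies in the Zariski closure $C$ of the graph of $\gamma$. The fields $(\gamma^*Z,Z)$, $Z\in\mathfrak D$, are regular at $(y,x)$ and preserve the ideal of $C$.

Choose $n$ of them whose first components form a basis at $y$, and compose their formal flows starting at $(y,x)$. This gives a formal power series at $y$, with value $x$, whose graph lies in $C$. That series is an expansion of $\gamma$. So $\gamma$ is regular at $y$, with value $x$. The same argument applies to $\gamma^{-1}$, whence $[\gamma,y]=[1,x]$. ∎

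**6.4. Example: an algebraic Lie algebra without a rational law.** We use a representation due to Serre ([Se77, Exercise 13.4]). Let $\Pi=Q_8\times C_3$ act on the rational Hamilton quaternions $V$. Here $Q_8$ acts by left multiplication, and $C_3$ acts by right multiplication with a primitive cube root of unity $\omega$.

No non-trivial subgroup of $\Pi$ fixes a non-zero vector. Hence $\dim\operatorname{Hom}_\Pi(P,V)$ is divisible by $4$ for every permutation module $P$. But $\operatorname{End}_\Pi(V)\cong\mathbb Q(\omega)$ has dimension $2$. So $V$ is not a difference of permutation modules.

Realize $\Pi$ as a Galois group over $\mathbb Q$. Let $T$ be a torus whose character lattice $\widehat T$ satisfies $\widehat T\otimes\mathbb Q\cong V$. The character lattice of a stably rational torus is the kernel of a surjection between permutation lattices ([Vo98, 4.7]). Hence no torus isogenous to $T$ is stably rational.

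Let $W$ be a faithful $T$-module without zero weight, and let $\mathfrak g$ be the Lie algebra of $T\ltimes W$. Its center is trivial. So every connected algebraic group with Lie algebra $\mathfrak g$ is isogenous to $T\ltimes W$ via the adjoint representation. As a variety, such a group is $T'\times\mathbb A^{\dim W}$ with $T'$ isogenous to $T$, and it is not rational.

Thus $\mathfrak g$ is integrable over $\mathbb Q$ for every non-trivial absolute value, but $\mathfrak g_K$ is not integrable over the field $K\subset\mathbb C$ of Proposition 6.2. Since $\mathfrak g_K$ satisfies (D), countability cannot be omitted from Theorem 4.4(i).

**6.5. Remark on the Jordan–Lie functor.** A finite-dimensional Jordan triple system has continuous quasi-inverse over every topological field, by Cramer's rule. By [BN05, Th. 6.3], its Lie triple system satisfies condition 6.3(i). Over a number field we therefore have
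$$\text{of Jordan origin}\ \Longrightarrow\ \text{admits a rational law}\ \Longrightarrow\ \text{algebraic}\ \Longleftrightarrow\ \text{integrable}.$$
In particular, the system of Example 5.3(2) does not come from any Jordan triple system.

## 7. Prospects

**7.1. Semisimple objects.** These are algebraic, and hence integrable over every countable valued field. A Lie algebra of type $F_4$ or $E_8$ belongs to only one connected algebraic group. By Theorem 6.3, its integrability over all topological fields is equivalent to the rationality of that group, which we do not decide here.

**7.2. Other base fields.** We have no criterion for integrability over one arbitrary prescribed topological field. Example 6.4 shows that (D) is not such a criterion, even for subfields of $\mathbb C$. Positive characteristic and infinite dimension are also not covered.
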